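# A sharp error law for physics-informed neural networks in high-dimensional KP systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao and Chen trained physics-informed neural networks (PINN) for the Kadomtsev–Petviashvili (KP) equation from the values of the solution on $2N+1$ hyperplanes, and observed small errors in five examples. We determine what their loss function guarantees, in every dimension $N$ and for all signs of the transverse dispersion. Without a bound on the weights, the loss can tend to zero while the error tends to any prescribed positive number. For tanh networks of any width with bounded weights, and for analytic solutions, a loss $e^{-\Lambda}$ forces an error of at most $C\exp(-c\Lambda/\ln\Lambda)$. The dimension enters only inside the logarithm. This law is sharp up to the constants, so no bound by a power of the loss holds for the class. Four additional boundary traces restore the square root of the loss, up to a logarithmic factor. We also prove that weight-bounded near-minimizers of the original discrete loss converge to the solitons, breather, lump and resonance rogue wave.

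## 1. Introduction

Nonlinear dispersive equations describe waves in fluids, plasmas and optical media. The integrable ones have many explicit solutions [1], which makes them natural tests for numerical methods. In more than one space dimension the basic example is the KP equation [2].

The PINN method of Raissi et al. [3] trains a network on the residual of the equation and on the mismatch with the data. Miao and Chen [4] formulated it on an $(N+1)$-dimensional box, with Dirichlet data on $2N+1$ hyperplanes. They reproduced five local waves of KP equations with relative errors between about $6\times10^{-4}$ and $5\times10^{-3}$, and suggested that the curse of dimensionality might be avoided for such systems. Sun and Zhang [5] recently improved the observed accuracy of PINN for KP by training a second network on the error. Neither work bounds the error in terms of the loss.

Such bounds are known for other equations. Mishra and Molinaro [6] derived them from the stability of the underlying problem. Bai et al. [7] treated the KdV–Kawahara, Camassa–Holm and Benjamin–Ono equations in one dimension, with full sets of boundary conditions. Freire et al. [8] treated generalized KdV equations on the line. De Ryck and Mishra [9] obtained polynomial dependence on the dimension for Kolmogorov equations. Ling et al. [10] controlled elliptic problems by sampled residuals through inverse inequalities, and Doumèche et al. [11] showed that a weight penalty prevents overfitting to the collocation points.

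These results do not cover [4], because the KP equation has order four in $x$ and only two boundary values in $x$ are prescribed. We show that this problem is unstable even when the loss is integrated exactly. What remains is stability under an a priori bound, in the sense of John [12], an idea used for inverse problems with PINN in [13]. Here the a priori bound is the analyticity of the network.

The main result is as follows. Let $\mathcal E(\varepsilon)$ be the largest error of a weight-bounded tanh network whose loss is at most $\varepsilon$, over a bounded class of analytic solutions. Then, as $\varepsilon\to0$,
$$
\varepsilon^{\,C/\ln\ln(1/\varepsilon)}\ \le\ \mathcal E(\varepsilon)\ \le\ \varepsilon^{\,c/\ln\ln(1/\varepsilon)} . \tag{1.1}
$$
We know of no earlier error bound for this method. The lower bound generates solutions from a free function by differential operators of infinite order. This idea comes from the flatness method of control theory; see [14, 15] for the linear KdV and Zakharov–Kuznetsov equations, and [16] for related nonlinear constructions. We combine it with a theorem of Hörmander [17] to meet all $2N+1$ conditions in the nonlinear problem.

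Section 2 sets up the method. Section 3 proves the failure without weight bounds, the two halves of (1.1), and the bound for an enlarged loss. Section 4 treats finitely many training points and the local waves of [4]. The last section gives the conclusion.

## 2. The PINN method for the KP equation in high-dimensional space

An affine change of each variable turns the box into $\mathcal O=[0,1]^{N+1}$ and changes each term of the loss by a constant factor. Write $X=(x,y,t)$ with $y=(y_1,\dots,y_{N-1})$. We consider
$$
\mathcal P[u]:=(u_t+h_1uu_x+h_2u_{xxx}+h_3u_x)_x+\Delta_\sigma u=0,\qquad \Delta_\sigma=\sum_{j=1}^{N-1}\sigma_j\partial_{y_j}^2 , \tag{2.1}
$$
with real coefficients and $h_1h_2\neq0$. This includes KPI, KPII and the $(3+1)$-dimensional equation of mixed signature in [4]. Put $S=1+\sum_j|\sigma_j|$. The positive constants $c,C$ may change from line to line.

### 2.1. Neural network structure and weight bounds

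Let $D\ge2$, $B\ge1$ and $M>0$. The class $\mathcal N(D,B,M)$ consists of the scalar networks
$$
v=T_D\circ\tanh\circ\,T_{D-1}\circ\cdots\circ\tanh\circ\,T_1,\qquad T_d(Y)=W^{(d)}Y+b^{(d)},
$$
such that every row of $W^{(d)}$ has $\ell^1$ norm at most $B$ for $d<D$, and $|W^{(D)}|_1+|b^{(D)}|\le M$. The widths and the hidden biases are arbitrary.

For $0<\rho\le1$ let
$$
\mathcal O_\rho=\{X\in\mathbb C^{N+1}:\operatorname{dist}(X_i,[0,1])<\rho\text{ for all }i\}.
$$
Let $\mathcal A(\rho,M)$ be the set of holomorphic functions on $\mathcal O_\rho$ that are bounded by $M$ and real on $\mathcal O$.

**Lemma 1.** $\mathcal N(D,B,M)\subset\mathcal A(\rho,M)$ for $\rho\le(2B)^{1-D}$.

*Proof.* If $|\operatorname{Im}s|\le\pi/4$, then $|\tanh s|\le1$ and $|\tanh's|\le2$, so $|\operatorname{Im}\tanh s|\le2|\operatorname{Im}s|$. By induction on $d\le D-1$, the arguments of tanh in layer $d$ have imaginary parts of size at most $B(2B)^{d-1}\rho\le\frac12$. The last hidden layer is therefore bounded by $1$. ∎

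The same argument puts sine networks, used for the breather in [4], in $\mathcal A(\rho,2M)$.

To construct networks we use a Fourier representation, following Barron [18]. For $g(X)=\int e^{i\omega\cdot X}d\mu(\omega)$ put
$$
\|g\|_B=\int e^{2|\omega|_1/B}\,d|\mu|(\omega).
$$
This is a Banach algebra norm.

**Lemma 2.** Let $g$ be real with $0<\|g\|_B<\infty$, and let $\ell\ge1$. There is $v\in\mathcal N(2,B,2\ell\|g\|_B)$ with $\|v-g\|_{C^4(\mathcal O)}\le C\|g\|_Be^{-2\ell}$, where $C$ does not depend on $g$ or $\ell$.

*Proof.* Write $\omega=ka$ with $k=|\omega|_1/B$ and $|a|_1\le B$, and put $s=a\cdot X$. The Fourier transform of $\operatorname{sech}^2$ gives
$$
e^{iks}=\frac{\sinh(\pi k/2)}{\pi k}\int_{\mathbb R}\operatorname{sech}^2(s-b)\,e^{ikb}\,db .
$$
Restricting the integral to $|b|\le\ell$ causes an error of at most $Ce^{\pi k/2}e^{-2\ell}$ in $C^4(\mathcal O)$. After an integration by parts, what remains is an integral of $\tanh(s-b)$ against a measure of mass at most
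$$
(2+2k\ell)\frac{\sinh(\pi k/2)}{\pi k}\le2\ell e^{2k}.
$$
Integrate against $\mu$ and take the real part. The parameters $(a,b)$ lie in a compact set, so the result is a $C^4$ limit of finite sums of no greater mass. ∎

### 2.2. Initial boundary data, loss function and error

Let $u_0$ be the solution of (2.1) that is to be learned. Let $H$ run over the $2N+1$ faces of $\mathcal O$ other than $\{t=1\}$. The integral form of the loss of [4], and the error, are
$$
\mathrm{Loss}(v)=\|\mathcal P[v]\|_{L^2(\mathcal O)}^2+\sum_H\|v-u_0\|_{L^2(H)}^2,\qquad \mathrm{Error}(v)=\|v-u_0\|_{L^2(\mathcal O)} .
$$
With $w=v-u_0$, $r=\mathcal P[v]$ and $b=h_3+\frac{h_1}2(v+u_0)$, we have
$$
w_{xt}+h_2w_{xxxx}+(bw)_{xx}+\Delta_\sigma w=r. \tag{2.2}
$$

### 2.3. Derivatives of a small analytic function

**Lemma 3.** Let $f$ be holomorphic on $\mathcal O_\rho$ with $|f|\le K$. Let $U$ be $\mathcal O$ or one of its faces, and let $q\in\{2,\infty\}$. For every integer $m\ge1$ and every derivative $\partial^\alpha$ tangential to $U$ with $|\alpha|\le m$,
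$$
\|\partial^\alpha f\|_{L^q(U)}\le(C_0m^2)^{|\alpha|}\big(\|f\|_{L^q(U)}+Ke^{-c_0m}\big).
$$
The constants $c_0,C_0$ depend only on $\rho$.

*Proof.* Let $g$ be a function of one variable, holomorphic and bounded by $K'$ within distance $\rho/2$ of $[0,1]$. Its Chebyshev sum of degree $m$ approximates it in $C^1[0,1]$ within $CK'e^{-c_0m}$. Markov's inequality holds in both $L^\infty$ and $L^2$ [19], so
$$
\|g'\|_{L^q}\le C_1m^2\big(\|g\|_{L^q}+K'e^{-c_0m}\big).
$$
By Cauchy's estimate, $|\partial^\beta f|\le K(2m/\rho)^{|\beta|}$ on $\mathcal O_{\rho/2}$ for $|\beta|\le m$. Apply the last inequality to $\partial^\beta f$ in one variable, and take the $L^q$ norm in the others. Induction on $|\alpha|$ gives the claim with $C_0=\max(2C_1,2/\rho)$. ∎

We also use the elementary trace inequality
$$
\|f\|_{L^2(\{X_i=\mathrm{const}\})}\le\|f\|_{L^2}+\|\partial_if\|_{L^2}, \tag{2.3}
$$
valid on a unit cube of any dimension.

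## 3. The error law for the $(N+1)$-dimensional KP equation

In this section $a=1/h_2$ and $\nu=h_1/(2h_2)$.

### 3.1. Networks without a weight bound

A short wave of any amplitude can cross the box almost unseen by the loss. We construct it by a standard expansion of nonlinear geometric optics [20].

**Theorem 1.** Let $u_0\in C^\infty(\mathcal O)$ solve (2.1), and let $K>0$. There are tanh networks $v_k$ with one hidden layer such that $\mathrm{Loss}(v_k)\to0$ and $\mathrm{Error}(v_k)\to K$.

*Proof.* A smooth function on $\mathcal O$ is a $C^4$ limit of trigonometric polynomials, and hence of networks by Lemma 2. It therefore suffices to find smooth functions $u_0+w$ with these limits. We have
$$
a\mathcal P[u_0+w]=w_{xxxx}+aw_{xt}+a\Delta_\sigma w+\partial_x^2\,\mathcal Q(w),\qquad \mathcal Q(w)=a(h_3+h_1u_0)w+\nu w^2 .
$$
Choose a real $A(y,t)\in C_c^\infty((0,1)^N)$ with $\|A\|_{L^2}=K$. For $\xi\in2\pi\mathbb N$ take
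$$
w=\sum_{j=0}^4\xi^{-j}W_j(X,\xi x,h_2\xi^3t),\qquad W_0(X,\varphi,\theta)=A(y,t)\,[\cos(\varphi+\theta)-\cos\theta],
$$
where each $W_j$ is a real trigonometric polynomial in $(\varphi,\theta)$ with smooth coefficients.

For $0\le j\le4$, the coefficient of $\xi^{4-j}$ in $a\mathcal P[u_0+w]$ is
$$
L_0W_j+L_1W_{j-1}+R_j,\qquad L_0=\partial_\varphi^4+\partial_\varphi\partial_\theta,\quad L_1=(4\partial_\varphi^3+\partial_\theta)\partial_x . \tag{3.1}
$$
Here $W_{-1}=R_0=R_1=0$, and $R_j$ involves only $W_0,\dots,W_{j-2}$.

Each $R_j$ has mean zero in $(\varphi,\theta)$. Indeed, $R_2$ and $R_3$ are $\varphi$-derivatives. Up to a $\varphi$-derivative, $R_4$ equals
$$
(\partial_x^4+a\partial_x\partial_t+a\Delta_\sigma)W_0+\partial_x^2\mathcal Q(W_0),
$$
whose mean is $\partial_x^2(\nu A^2)=0$.

On the mode $e^{i(k\varphi+l\theta)}$ we have $L_0=k(k^3-l)$ and $L_1=i(l-4k^3)\partial_x$. Call a mode $(k,l)\ne(0,0)$ resonant if $k=0$ or $l=k^3$. On every resonant mode $l-4k^3\neq0$.

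Since $L_0W_0=L_1W_0=0$, (3.1) vanishes for $j=0,1$ if $W_1$ has only resonant modes. For $j=2,3,4$ in turn, cancel the nonresonant modes of $R_j$ by choosing those of $W_j$. Cancel its resonant modes by choosing those of $W_{j-1}$, which takes one integration in $x$. This choice affects neither $R_j$ nor the earlier equations. Set all remaining modes to zero. Then $\mathcal P[u_0+w]=O(\xi^{-1})$ uniformly.

The leading term of $w$ vanishes on all faces, so $\mathrm{Loss}(u_0+w)=O(\xi^{-2})$. Its squared norm is
$$
\int A^2\big(\tfrac12+\cos^2(h_2\xi^3t)\big)\,dy\,dt,
$$
which tends to $K^2$ as $\xi\to\infty$. ∎

### 3.2. The upper bound for bounded weights

By Lemma 1, the next theorem applies to every network with bounded weights, whatever its width and however it was trained.

**Theorem 2.** Let $u_0,v\in\mathcal A(\rho,M)$ with $M\ge1$, and let $u_0$ solve (2.1). If $\mathrm{Loss}(v)\le e^{-\Lambda}$ with $\Lambda\ge2$, then
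$$
\mathrm{Error}(v)\le\max_{0\le t\le1}\|(v-u_0)(\cdot,t)\|_{L^2}\le CM\exp\Big(-\frac{c\,\Lambda}{\ln(MS\Lambda)}\Big). \tag{3.2}
$$
The constants depend only on $\rho,h_1,h_2,h_3$, and in particular not on $N$.

*Proof.* We show that many time derivatives of $w$ are small at $t=0$, and then continue analytically in $t$. Write $|f|_0$ for the $L^2([0,1]^N)$ norm of $f(\cdot,0)$.

*Step 1: the data.* On $\mathcal O_{\rho/2}$ we have $|w|\le2M$, $|b|\le CM$ and $|r|\le CM^2S$. Put
$$
m=\lceil\Lambda\rceil,\qquad R=Cm^2,\qquad\delta=CM^2Se^{-c_1\Lambda}.
$$
For suitable $C$ and $c_1$, Lemma 3 (with $\rho/2$), inequality (2.3) and Cauchy's estimate give
$$
\begin{aligned}
|\partial^\alpha w|_0&\le R^{|\alpha|}\delta&&(|\alpha|\le m,\ \text{no $t$-derivative}),\\
\big|(\partial^\alpha w)|_{x=0}\big|_0&\le2R^{|\alpha|+1}\delta&&(|\alpha|<m,\ \text{no $x$-derivative}),\\
|\partial^\alpha r|_0&\le2R^{|\alpha|+1}\delta&&(|\alpha|<m),\\
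\sup_{\mathcal O}|\partial^\alpha b|&\le CM(R/m)^{|\alpha|}&&(|\alpha|\le m).
\end{aligned}\tag{3.3}
$$

*Step 2: time derivatives.* Let $\Gamma=C_2MSR^4$ with $C_2$ large. We claim that, for spatial multi-indices $\alpha$,
$$
|\partial^\alpha\partial_t^kw|_0\le R^{|\alpha|}\Gamma^k\delta\qquad\text{if }|\alpha|+4k\le m. \tag{3.4}
$$
The case $k=0$ is in (3.3). Assume the claim up to $k$, and let $|\alpha|+4(k+1)\le m$. By (2.2), $w_{xt}=F$, where
$$
F=r-h_2w_{xxxx}-(bw)_{xx}-\Delta_\sigma w .
$$
For spatial $\beta$ with $|\beta|\le|\alpha|$, the Leibniz rule gives
$$
|\partial^\beta\partial_t^k(bw)_{xx}|_0\le CM\,(R+R/m)^{|\beta|+2}(\Gamma+R/m)^k\delta\le3CM\,R^{|\beta|+2}\Gamma^k\delta,
$$
because $|\beta|+2+k\le m$ and $(1+1/m)^m<3$. The other terms of $F$ are bounded directly by (3.3) and (3.4). Hence
$$
|\partial^\beta\partial_t^kF|_0\le CMSR^{|\alpha|+4}\Gamma^k\delta,
$$
with $C$ independent of $C_2$.

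If $\alpha$ contains an $x$-derivative, then $\partial^\alpha\partial_t^{k+1}w$ is one of these derivatives of $F$. Otherwise
$$
\partial^\alpha\partial_t^{k+1}w=(\partial^\alpha\partial_t^{k+1}w)|_{x=0}+\int_0^x\partial^\alpha\partial_t^kF\,dx',
$$
and the first term has norm at most $2R^{|\alpha|+k+2}\delta$. In both cases (3.4) follows for $k+1$.

*Step 3: continuation.* If $\Lambda<(4/c_1)\ln(MS)$, then (3.2) follows from $|w|\le2M$. So assume the opposite.

Let $\mathcal U$ be the complex $\rho$-neighbourhood of $[0,1]$. The map $g(t)=w(\cdot,t)$ is holomorphic from $\mathcal U$ to $L^2([0,1]^N)$, and $\|g\|\le2M$. Let $n=\lfloor c_2\Lambda/\ln\Gamma\rfloor$ with $c_2=\min(c_1/2,1/4)$, so that $4n\le m$. By (3.4), the Taylor polynomial $g_n$ of $g$ at $0$, of degree less than $n$, satisfies
$$
\sup_{\mathcal U}\|g_n\|\le e^2\Gamma^n\delta\le CM^2Se^{-c_1\Lambda/2}\le CMe^{-c_1\Lambda/4}.
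$$
Map $\mathcal U$ conformally onto the unit disc, sending $0$ to $0$. The image of $[0,1]$ lies in a centred disc of radius $\vartheta=\vartheta(\rho)<1$. Since $g-g_n$ vanishes to order $n$ at $0$, the Schwarz lemma gives
$$
\|g(t)\|\le CMe^{-c_1\Lambda/4}+CM\vartheta^{\,n}\qquad(0\le t\le1).
$$
Finally $\ln\Gamma\le C\ln(MS\Lambda)$, which proves (3.2). ∎

This proof uses only the faces $t=0$ and $x=0$. We show next that the other $2N-1$ faces do not improve the law.

### 3.3. Sharpness of the upper bound

Let $\bar u=-h_3/h_1$. This constant solves (2.1), and it is zero for the standard KP equation.

**Theorem 3.** Let $u_0\equiv\bar u$, $D\ge2$, $B\ge1$ and $M>|\bar u|$. There is a constant $C$ such that, for every sufficiently large $\Lambda$, some $v\in\mathcal N(D,B,M)$ satisfies
$$
\mathrm{Loss}(v)\le e^{-\Lambda},\qquad\mathrm{Error}(v)\ge\exp(-C\Lambda/\ln\Lambda).
$$

Fix the equation, $D$, $B$, $\rho$ and $M>\max(1,|\bar u|)$. Define $\mathcal E(\varepsilon)$ as the supremum of the error over all solutions $u_0\in\mathcal A(\rho,M)$ and all $v\in\mathcal N(D,B,M)$ with loss at most $\varepsilon$. Theorems 2 and 3 then give (1.1).

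In this subsection constants may depend on $N$ and on all the coefficients. Put $z=(y,t)\in\mathbb R^N$. Then
$$
a\mathcal P[\bar u+w]=\mathcal Lw+\nu(w^2)_{xx},\qquad\mathcal L=\partial_x^4+a\partial_x\partial_t+a\Delta_\sigma .
$$
On functions $f(x)e^{\zeta\cdot z}$ with $\zeta\in\mathbb C^N$, the operator $\mathcal L$ acts as $Q_\zeta(\partial_x)$, where
$$
Q_\zeta(s)=s^4+\lambda s+\mu,\qquad\lambda=a\zeta_N,\qquad\mu=a\sum_{j<N}\sigma_j\zeta_j^2 .
$$
The roots of $Q_\zeta$ are bounded by $Cp(\zeta)$, where $p(\zeta)=(1+|\zeta|^2)^{1/4}$. Define
$$
E(x,\zeta)=\frac1{2\pi i}\oint\frac{e^{sx}}{Q_\zeta(s)}\,ds,\qquad A_j(\zeta)=\partial_x^jE(1,\zeta),
$$
with a contour enclosing all the roots. The function $E$ is entire and satisfies $Q_\zeta(\partial_x)E=0$. At $x=0$ it has $E=E_x=E_{xx}=0$ and $E_{xxx}=1$. Moreover $|\partial_x^jE|\le e^{C(1+|x|)p}$ for $j\le3$.

**Lemma 4.** There are entire functions $g_0,g_1,g_2$, real on $\mathbb R^N$, such that $|g_j|\le e^{Cp}$ and $g_0A_0+g_1A_1+g_2A_2=1$.

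*Proof.* Hörmander's theorem [17] states the following. Let $p\ge0$ be plurisubharmonic on $\mathbb C^N$, with $\ln(1+|\zeta|)=O(p)$, and with $p(\zeta')\le Cp(\zeta)+C$ for $|\zeta-\zeta'|\le1$. In the ring of entire functions bounded by $Ce^{Cp}$ for some $C$, finitely many elements $f_j$ generate the unit ideal if and only if $\sum|f_j|\ge ce^{-Cp}$ for some $c,C>0$.

Our weight $p$ meets these hypotheses, so we need a lower bound for $A_0,A_1,A_2$. If $s_i$ is a root, then
$$
Q_\zeta(s)/(s-s_i)=s^3+s_is^2+s_i^2s+s_i^3+\lambda .
$$
Cauchy's formula therefore gives
$$
e^{s_i}=A_3+s_iA_2+s_i^2A_1+(s_i^3+\lambda)A_0 . \tag{3.5}
$$
Let $\varrho=\max|s_i|$. Since $Q_\zeta$ has no $s^3$ or $s^2$ term, $\sum s_i=\sum s_i^2=0$. Thus $\sum(\operatorname{Re}s_i)^2=\frac12\sum|s_i|^2\ge\varrho^2/2$. The roots $s_\pm$ with the largest and smallest real parts therefore satisfy
$$
\operatorname{Re}s_+\ge0\ge\operatorname{Re}s_-,\qquad\operatorname{Re}(s_+-s_-)\ge\varrho/3 .
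$$
Subtracting the identities (3.5) for these two roots gives
$$
1-e^{-\varrho/3}\le|e^{s_+}-e^{s_-}|\le2(\varrho+\varrho^2+\varrho^3)\max_{j\le2}|A_j| .
$$
If $\varrho=0$, then $A_2=1$. In all cases $\max_{j\le2}|A_j|\ge cp^{-3}$, and the theorem applies. The $A_j$ are real on $\mathbb R^N$, so we may replace $g_j(\zeta)$ by $\frac12\big(g_j(\zeta)+\overline{g_j(\bar\zeta)}\big)$. ∎

Now put
$$
K(\zeta)=A_0E_x-A_1E,\qquad G(\zeta)f=I-I(1)\sum_{j=0}^2g_j\partial_x^jE,\qquad I(x)=\int_0^xE_{xx}(x-x',\zeta)f(x')\,dx' .
$$
The function $I$ is the second derivative of $\int_0^xE(x-x',\zeta)f(x')dx'$. Duhamel's formula and Lemma 4 therefore give
$$
Q_\zeta(\partial_x)K=0,\qquad Q_\zeta(\partial_x)Gf=f'',\qquad K=Gf=0\ \text{ at }x=0,1. \tag{3.6}
$$
At $\zeta=0$ we have $E=x^3/6$, so $K(0)=x^2(1-x)/12$.

*Proof of Theorem 3.* Let $n$ be a large integer. Let $R=n^{1/8}$, and let $\mathcal H$ be the algebra of bounded holomorphic functions on $|x|<R$.

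*Step 1: truncation.* The vector $K(\zeta)\in\mathcal H$ and the operator $G(\zeta)$ on $\mathcal H$ are entire in $\zeta$, with norms at most $e^{CRp(\zeta)}$. Let $K_n,G_n$ be their Taylor polynomials at $0$ of total degree less than $n$. Apply Cauchy's estimate to $K(\tau\zeta)$ and $G(\tau\zeta)$ on $|\tau|=n^{1/4}$. For $|\zeta|\le n^{5/4}$ it gives
$$
\|K_n\|,\|G_n\|\le L,\qquad\|K-K_n\|,\|G-G_n\|\le Ln^{-n/4},\qquad L:=\exp(Cn^{7/8}). \tag{3.7}
$$

*Step 2: nonlinear correction.* For finite sums $f=\sum_{\eta\in2\pi\mathbb Z^N}f_\eta(x)e^{i\eta\cdot z}$ we use the two algebra norms
$$
[f]_\kappa=\sum_\eta e^{\kappa|\eta|_1}\|f_\eta\|_{\mathcal H},\qquad\kappa\in\{0,2\}.
$$
Let $A=4\pi N+2$ and
$$
\Psi=e^{-An}\prod_{i=1}^N\sin^{2n}(\pi z_i).
$$
Then $[\Psi]_0\le e^{-An}$ and $[\Psi]_2\le e^{-2n}$. With $J=\lfloor\frac14\ln n\rfloor$, define functions, real for real arguments, by
$$
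w_0=K_n(\partial_z)\Psi,\qquad w_{j+1}=w_0-\nu\,G_n(\partial_z)(w_j^2)\quad(0\le j\le J),\qquad w=w_{J+1}.
$$
All frequencies that occur satisfy $|\eta|_1\le2^{J+2}\pi Nn\le n^{5/4}$, so (3.7) applies. For large $n$ we have $4|\nu|L^2[\Psi]_\kappa\le e^{-n}$. Induction then gives
$$
[w_j]_\kappa\le2L[\Psi]_\kappa,\qquad[w_{j+1}-w_j]_\kappa\le e^{-n(j+1)}L[\Psi]_\kappa . \tag{3.8}
$$

*Step 3: boundary values, residual and size.* The Taylor coefficients of $K$ and $G$ inherit the boundary conditions in (3.6). Hence $w=0$ at $x=0,1$.

On the faces $z_i=0,1$ the function $\Psi$ vanishes to order $2n$. The operators $K_n(\partial_z)$ and $G_n(\partial_z)$ lower this order by less than $n$, while squaring doubles it. So every $w_j$ vanishes there to order at least $n$. Thus $w=0$ on all faces.

By (3.7) and (3.8),
$$
w=K(\partial_z)\Psi-\nu G(\partial_z)(w_J^2)+w_*,\qquad[w_*]_0\le Ln^{-n/4}.
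$$
By (3.6), the residual is $\mathcal Lw+\nu(w^2)_{xx}=\mathcal Lw_*+\nu(w^2-w_J^2)_{xx}$. Cauchy's estimate in $x$ and the bound on the frequencies give
$$
\sup_{\mathcal O}|\mathcal P[\bar u+w]|\le Cn^{5/2}Ln^{-n/4}+Ce^{-n(J+1)}\le n^{-n/5}. \tag{3.9}
$$

The mean of $w_0$ in $z$ is $e^{-An}\big(4^{-n}\binom{2n}{n}\big)^Nx^2(1-x)/12$. By (3.8), $[w-w_0]_0\le2Le^{-(A+1)n}$. Therefore
$$
\|w\|_{L^2(\mathcal O)}\ge e^{-An}\big(cn^{-N}-2Le^{-n}\big)\ge e^{-(A+1)n}. \tag{3.10}
$$

*Step 4: passage to a network.* For $f\in\mathcal H$, the function $f(\frac R2\arcsin s)=\sum_k f^{[k]}s^k$ is holomorphic in the unit disc, and $|f^{[k]}|\le\|f\|_{\mathcal H}$. Put
$$
\tilde f(x)=\sum_{k<n}f^{[k]}\sin^k(2x/R).
$$
For complex $|x|\le2$ we have
$$
|f-\tilde f|\le2(5/R)^n\|f\|_{\mathcal H}\le n^{-n/9}\|f\|_{\mathcal H}.
$$
The frequencies of $\tilde f$ have size at most $2n/R$, and its Fourier coefficients have total modulus at most $n\|f\|_{\mathcal H}$.

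Apply this to each coefficient $w_\eta$. We obtain a real trigonometric sum $\tilde w$ with
$$
\|w-\tilde w\|_{C^4(\mathcal O)}\le Cn^{-n/9},\qquad\|\tilde w\|_B\le ne^{4n/R}[w]_2\le e^{-n}.
$$

Let $\Theta$ be $M-|\bar u|$ times the $(D-2)$-fold iterate of tanh. Its local inverse is analytic at $0$ and vanishes there. By the algebra property, $g=\Theta^{-1}(\tilde w)$ satisfies $\|g\|_B\le Ce^{-n}$. Lemma 2 with $\ell=n\ln n$ gives $v_1\in\mathcal N(2,B,1)$ with $\|v_1-g\|_{C^4(\mathcal O)}\le n^{-n}$. Then
$$
v=\bar u+\Theta(v_1)\in\mathcal N(D,B,M),\qquad\|v-\bar u-w\|_{C^4(\mathcal O)}\le Cn^{-n/9}.
$$
By (3.9) and (3.10), $\mathrm{Loss}(v)\le n^{-n/5}$ and $\mathrm{Error}(v)\ge e^{-(A+2)n}$ for large $n$. Taking $n=\lceil10\Lambda/\ln\Lambda\rceil$ completes the proof. ∎

### 3.4. A loss function with four additional traces

By Theorem 3, a better law for this class requires a different loss. Four more traces suffice in every dimension. Let
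$$
\mathrm{Loss}^+(v)=\mathrm{Loss}(v)+\sum_{i=0,1}\Big(\|w_x\|_{L^2(\{x=i\})}^2+\|w_{xxx}\|_{L^2(\{x=i\})}^2\Big),\qquad w=v-u_0 .
$$

**Theorem 4.** Let $u_0,v\in\mathcal A(\rho,M)$, and let $u_0$ solve (2.1). If $\mathrm{Loss}^+(v)\le e^{-\Lambda}$ with $\Lambda\ge2$, then
$$
\max_{0\le t\le1}\|w(\cdot,t)\|_{L^2}\le CS\Lambda^6e^{-\Lambda/2},
$$
where $C$ depends only on $\rho,M,h_1,h_2,h_3$.

The proof is an energy estimate as in [7]. There the boundary loss enters through its fourth root. Lemma 3 lets us recover the square root, up to the factor $\Lambda^6$.

*Proof.* Let $Y$ denote the left side, and put $\epsilon=e^{-\Lambda/2}$. Choose an integer $m$ with $4\le m\le C\Lambda$ and $e^{-c_0m}\le\epsilon$. By Lemma 3 and (2.3), a derivative of $w$ of order $k\le2$ has $L^2$ norm at most $Cm^{2k+2}(Y+\epsilon)$ on each face.

On $x=0,1$ the derivative $w_t$ is tangential, so its norm is at most $Cm^2\epsilon$. The flux $\Phi=w_t+h_2w_{xxx}+(bw)_x$ therefore has norm at most $Cm^2\epsilon$ on these two faces. With $V=\int_0^xw\,dx'$, equation (2.2) becomes
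$$
\Phi+\Delta_\sigma V=\Phi|_{x=0}+\int_0^xr\,dx' . \tag{3.11}
$$
For each $x$, the right side has $L^2$ norm in $(y,t)$ at most $Cm^2\epsilon$. In particular $\|\Delta_\sigma V\|_{L^2(\{x=1\})}\le Cm^2\epsilon$.

Multiply (3.11) by $2w$, integrate over $[0,1]^N\times[0,\tau]$, and use
$$
\begin{gathered}
2ww_{xxx}=(2ww_{xx}-w_x^2)_x,\qquad2w(bw)_x=(bw^2)_x+b_xw^2,\\
2w\Delta_\sigma V=(V\Delta_\sigma V)_x+\sum_j\sigma_j\,(wV_{y_j}-Vw_{y_j})_{y_j}.
\end{gathered}
$$
The function $V$ vanishes at $x=0$ and has norm at most $Y$ at $x=1$. On the faces $y_j=0,1$ we have $\|V\|\le\|w\|\le\epsilon$ and $\|V_{y_j}\|\le\|w_{y_j}\|$. Hence
$$
\|w(\cdot,\tau)\|^2\le CSm^6\epsilon(Y+\epsilon)+C\int_0^\tau\|w(\cdot,t)\|^2dt .
$$
Gronwall's inequality gives $Y^2\le CSm^6\epsilon(Y+\epsilon)$, so $Y\le CSm^6\epsilon$. ∎

## 4. The application to data-driven local waves

### 4.1. Finitely many training points

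The quantity minimized in [4] is
$$
\widehat{\mathrm{Loss}}(v)=\frac1{n_f}\sum_{i=1}^{n_f}|\mathcal P[v](X_f^i)|^2+\frac1{n_b}\sum_{i=1}^{n_b}|(v-u_0)(X_b^i)|^2 .
$$
Call the training points $\gamma$-dense if, in the $\ell^1$ distance, every point of $\mathcal O$ is within $\gamma$ of some $X_f^i$, and every point of each face $H$ is within $\gamma$ of some $X_b^i\in H$.

**Proposition 5.** Let $u_0\in\mathcal A(\rho,M)$ with $M\ge1$.

(a) If the points are $\gamma$-dense, then every $v\in\mathcal A(\rho,M)$ satisfies
$$
\mathrm{Loss}(v)\le8(n_f+n_b)\widehat{\mathrm{Loss}}(v)+CNM^4S^2e^{-c/\sqrt\gamma},
$$
where $c,C$ depend only on $\rho,h_1,h_2,h_3$.

(b) Fix an architecture with $n_\theta$ parameters, and consider its networks in $\mathcal N(D,B,M)$ with hidden biases in $[-B,B]$. Draw $n_f=n_b=n$ independent uniform points from $\mathcal O$ and from $\bigcup H$, respectively. With probability at least $1-\beta$, all these networks satisfy
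$$
\mathrm{Loss}(v)\le(2N+1)\Bigg(\widehat{\mathrm{Loss}}(v)+CS^2\sqrt{\frac{n_\theta\ln(2nn_\theta)+\ln(1/\beta)}{n}}\Bigg),
$$
where $C$ depends only on $D,B,M,h_1,h_2,h_3$.

*Proof.* (a) We use an absorption argument of the kind found in [10]. Let $f$ be $r$ on $\mathcal O$, or $w$ on a face. It is bounded by $K=CM^2S$ on $\mathcal O_{\rho/2}$. Lemma 3 with $q=\infty$ gives
$$
\sup|f|\le\max_i|f(X^i)|+\gamma C_0m^2\big(\sup|f|+Ke^{-c_0m}\big).
$$
Take $m=\lfloor(2C_0\gamma)^{-1/2}\rfloor$. Then $\sup|f|\le2\max_i|f(X^i)|+Ke^{-c_0m}$, which also holds trivially if $m=0$. Square this and sum over $\mathcal O$ and the faces.

(b) The parameter set is convex and bounded. By the estimates in the proof of Lemma 1, each derivative of $v$ with respect to one parameter is bounded by $C$ on the complex neighbourhood given there. So each squared term in $\widehat{\mathrm{Loss}}$ is at most $CS^2$, and is $CS^2n_\theta$-Lipschitz for the maximum norm of the parameters.

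Take a net of mesh $1/(nn_\theta)$ with at most $(Cnn_\theta)^{n_\theta}$ points. Hoeffding's inequality and a union bound control $\mathbb E\,\widehat{\mathrm{Loss}}-\widehat{\mathrm{Loss}}$ on the net, and the Lipschitz bound extends this to all parameters. Finally $\mathrm{Loss}\le(2N+1)\,\mathbb E\,\widehat{\mathrm{Loss}}$. ∎

This proves one precise form of the suggestion in [4] about dimension. Fix $D,B,M,\rho,h_1,h_2,h_3$, and let $|\sigma_j|\le1$, so that $S\le N$. For small $\delta$, Theorem 2 gives an error of at most $\delta$ as soon as
$$
\mathrm{Loss}\le\big(N\ln(1/\delta)\big)^{-C\ln(1/\delta)}.
$$
By (b), for each fixed $\delta$ this is certified by a training loss that is inverse polynomial in $N$, on a number of points that is polynomial in $N$ and $n_\theta$.

### 4.2. The data-driven solitons, breather, lump and resonance rogue

All five exact solutions in [4] have $N=2$ and the form
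$$
u_0=\mathrm{const}\cdot(\ln f)_{xx},\qquad f\text{ entire},\qquad f>0\ \text{ and }\ |\partial^\alpha f|\le C^{|\alpha|}f\ \text{ on }\mathbb R^{N+1}. \tag{4.1}
$$
The last condition can be read off from $f$ in each case.

- For the one- and two-soliton solutions, $f$ is a positive combination of exponentials of real linear functions.
- For the breather, $f$ is such an exponential times $\cos\omega_1+k\cosh\omega_2$, with $\omega_1,\omega_2$ affine and $k>1$.
- For the lump, $f$ is a positive constant plus two squares of affine functions.
- For the resonance rogue, a positive multiple of the hyperbolic cosine of a linear function is added to an $f$ of lump type.

**Corollary 6.** Let $u_0$ be a solution of (2.1) of the form (4.1). There are $B,C,c$ such that the following holds for all large integers $\ell$. Take $O(\ell^{2N+2})$ training points that are $\ell^{-2}$-dense. If $v\in\mathcal N(2,B,C\ell^{N+2})$ minimizes $\widehat{\mathrm{Loss}}$ over this class to within $e^{-\ell}$, then
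$$
\mathrm{Error}(v)\le\exp(-c\,\ell/\ln\ell).
$$

*Proof.* For real $X$ and small complex $Z$, (4.1) gives
$$
|f(X+Z)/f(X)-1|\le e^{C|Z|_1}-1\le\tfrac12 .
$$
Apply Cauchy's estimate to the logarithm of this ratio. It shows that $u_0$ is holomorphic and bounded on a tube $|\operatorname{Im}X_i|\le\rho$, and we may take $\rho<\pi/4$.

Put $g=u_0\prod_i(1-\tanh^{2\ell}X_i)$. On $\mathcal O_\rho$ the modulus of $\tanh X_i$ is bounded by a constant less than $1$, so $\|g-u_0\|_{C^4(\mathcal O)}\le Ce^{-c\ell}$. In the tube, $|1-\tanh^{2\ell}X_i|\le\ell\,|\operatorname{sech}^2X_i|$. Shifting contours therefore gives
$$
|\hat g(\omega)|\le C\ell^{N+1}e^{-\rho|\omega|_1}.
$$
With $B=4/\rho$ we obtain $\|g\|_B\le C\ell^{N+1}$.

By Lemma 2, the class contains a network within $Ce^{-c\ell}$ of $u_0$ in $C^4(\mathcal O)$. Hence $\widehat{\mathrm{Loss}}(v)\le Ce^{-c\ell}$. Lemma 1 and Proposition 5(a) give $\mathrm{Loss}(v)\le e^{-c\ell}$, with a smaller $c$. Now apply Theorem 2 with $M=C\ell^{N+2}$. ∎

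Thus, with the original data and the original loss, accuracy $\delta$ is reached from a number of training points that is polynomial in $\ln(1/\delta)$.

## 5. Conclusion

For the KP equation, the residual and the data on $2N+1$ hyperplanes do not by themselves control the error. They do so when the weights are bounded and the solution is analytic, and the worst-case law is then (1.1). Adding $u_x$ and $u_{xxx}$ on the two $x$-faces improves it to nearly the square root of the loss.

The results have three limits. First, Theorems 1, 2 and 4 hold for every solution of the stated regularity, but the lower bound is proved at a constant solution. It shows that the law cannot be improved for the class, and leaves open whether a particular soliton obeys a better one. Second, we do not prove that an optimizer reaches a small loss. Third, the constants deteriorate with the depth and the weight bound, so the theorems do not certify the specific error values reported in [4].
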